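\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[Descent over commutative semirings]{Descent of Projectivity and Local Freeness over\\Commutative Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R\to S$ be a faithfully flat homomorphism of commutative semirings and let $M$ be an $R$-module. We prove that $M$ is Zariski-locally free of finite rank if and only if $S\otimes_RM$ is. This is Hilbert's Theorem 90 for $\GL_n$ over semirings, and it answers a question of Borger and Jun. We also prove, with no finiteness hypothesis, that $M$ is projective if and only if $S\otimes_RM$ is. This extends the Raynaud--Gruson theorem to all commutative semirings. Over a local semiring, freeness descends in every rank. The proofs need only that linear systems over $R$ which are solvable in $S$ are solvable in $R$. As consequences, finite \'etale covers of zero-sum free semirings split Zariski-locally, and transpose symmetry of injectivity holds for all twisted forms of $R^n$, although it fails for projective modules. Finally, we answer a second question of Borger and Jun by constructing a nonflat module whose tensor functor preserves injections.
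\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Commutative semiring; faithfully flat descent; projective module; vector bundle; Hilbert's Theorem 90; injective linear map.

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 16Y60; Secondary 13C10, 13C11, 14A23.

\section{Introduction}

All semirings in this paper are commutative, with an absorbing $0$ and an identity $1$. An \emph{$R$-module} is a commutative monoid with a bilinear unital action of $R$, also called a semimodule. For a homomorphism $R\to S$ we write $M_S=S\otimes_RM$. We follow \cite{BorgerJun} for tensor products, ideals and localization. A module is \emph{projective} if it is a retract of a free module, and \emph{flat} if tensoring with it preserves finite limits. The homomorphism $R\to S$ is \emph{faithfully flat} if $S$ is flat and $M\mapsto M_S$ reflects isomorphisms. A semiring is \emph{local} if its nonunits form an ideal. We call $M$ \emph{locally free of finite rank} if there are $f_1,\ldots,f_m\in R$ generating the unit ideal such that $M[1/f_i]\cong R[1/f_i]^{n_i}$ for some integers $n_i$. If all $n_i$ equal $n$, it is \emph{locally free of rank $n$}.

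Over a commutative ring, two basic properties of a module can be tested after a faithfully flat extension. One is local freeness of finite rank, by Grothendieck \cite{SGA1}. The other is projectivity, by Raynaud and Gruson \cite{RaynaudGruson}; see \cite{Perry} for a corrected proof and \cite{Angermuller,Herbera} for pure extensions. The standard proofs rest on facts that are false for semirings. The first uses that a finitely generated projective module over a local ring is free. But the Boolean semiring $\B$ is local, and over it the idempotent matrix
\[
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\qquad\text{has image}\qquad
\left\{\begin{pmatrix}0\\0\end{pmatrix},\begin{pmatrix}0\\1\end{pmatrix},\begin{pmatrix}1\\1\end{pmatrix}\right\},
\]
which is projective and not free. The second uses Kaplansky's decomposition of a projective module into countably generated summands \cite{Kaplansky}, together with a Mittag-Leffler criterion. These also break down over $\B$ (Remark \ref{rem:boolean}).

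A good deal of linear algebra is nevertheless known to survive without subtraction. Reutenauer and Straubing showed that one-sided inverses of square matrices are two-sided \cite{ReutenauerStraubing}. Gu, Qi and Cheng, whose paper is our starting point, showed that a square matrix is injective exactly when its transpose is \cite{GuQiCheng}. Their theorem does not extend to finitely generated projective modules (Remark \ref{rem:tropical}), so it matters which modules are locally described by free ones. Jun, Mincheva and Tolliver studied locally free modules over zero-sum free semirings \cite{JMT}. Katsov developed the theory of flat modules \cite{Katsov}, and faithfully flat descent of modules is part of the foundations of To\"en and Vaqui\'e \cite{ToenVaquie}. Borger and Jun compared the possible definitions of a vector bundle \cite{BorgerJun}. They proved that a module which becomes free of finite rank after a faithfully flat extension is projective, and that it is locally free if the rank is one. They also showed that $\GL_n$ is not flat over $\N$ for $n\geq2$.

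Whether such a module is locally free in higher rank is left open in the introduction of \cite{BorgerJun}. The following theorem answers this question, and also gives what appears to be the first version of the Raynaud--Gruson theorem for semirings. Call $R\to S$ \emph{equationally pure} if every finite system
\begin{equation}\label{eq:system}
Ax+b=A'x+b'
\end{equation}
with coefficients in $R$ that has a solution over $S$ has a solution over $R$. For rings this is the usual notion of purity. (The unqualified word ``pure'' has a different definition in \cite{BorgerJun}.)

\begin{theorem}\label{thm:main}
Let $R\to S$ be a homomorphism of commutative semirings that is faithfully flat or, more generally, equationally pure. Let $M$ be any $R$-module.
\begin{enumerate}
\item $M$ is projective if and only if the $S$-module $M_S$ is projective.
\item $M$ is locally free of finite rank (respectively, of rank $n$) if and only if $M_S$ is.
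\item If $R$ is local, then $M$ is free if and only if $M_S$ is free. The rank may be infinite.
\end{enumerate}
\end{theorem}

In geometric terms, part (ii) says that the Zariski and fpqc topologies define the same vector bundles, or that every fpqc $\GL_n$-torsor is Zariski-locally trivial. Part (i) includes the statement that projectivity is Zariski-local. For finitely presented modules projectivity is the same as flatness \cite{BorgerJun}, so the substance of (i) is that $M$ is arbitrary. Borger and Jun also ask, in their Section 2, whether a module is flat as soon as tensoring with it preserves injections. Theorem \ref{thm:monoflat} shows that this fails over each of $\N$, $\Q_+$ and $\R_+$.

The proof has two main steps. The first patches partial sections of a free presentation into a global section, provided their supports are uniformly bounded. The second selects a basis from an arbitrary generating set over a local semiring. Section 2 collects what we need about linear systems, and Sections 3 and 4 carry out the two steps. Section 5 completes the proof and then treats torsors, transposes and flatness.

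\section{Linear systems}

Let $\Sigma$ be a system \eqref{eq:system} over $R$ in $k$ unknowns. For an $R$-algebra $S$, put
\[
\fa_\Sigma(S)=\{t\in S: Ax+bt=A'x+b't\text{ for some }x\in S^k\}.
\]
This is an ideal of $S$, and it contains $1$ exactly when $\Sigma$ is solvable over $S$. Clearing denominators shows that $\Sigma$ is solvable over a localization $U^{-1}S$ exactly when $\fa_\Sigma(S)$ meets $U$.

\begin{lemma}[Covers]\label{lem:covers}
A faithfully flat homomorphism is equationally pure. So is $R\to\prod_{i=1}^m R[1/f_i]$ when the $f_i$ generate the unit ideal, and so is a composite of equationally pure homomorphisms.
\end{lemma}

\begin{proof}
Let $R\to S$ be faithfully flat and let $\Sigma$ be solvable over $S$. The pairs $(x,t)$ with $Ax+bt=A'x+b't$ form the equalizer of two linear maps between finite free modules. Flatness therefore gives $\fa_\Sigma(R)S=\fa_\Sigma(S)=S$. Tensoring with $S$ preserves kernel pairs, hence injections. Thus the inclusion $\fa_\Sigma(R)\subseteq R$ becomes an isomorphism over $S$, and so $\fa_\Sigma(R)=R$.

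If $\Sigma$ is solvable over every $R[1/f_i]$, then $\fa_\Sigma(R)$ contains a power of every $f_i$. Raising an equality $\sum r_if_i=1$ to a high power gives $1\in\fa_\Sigma(R)$. The last assertion is immediate.
\end{proof}

Let $\pi:F\to N$ be a surjection from a free $R$-module. A \emph{relation} is a pair $(u,v)\in F\times F$ with $\pi u=\pi v$. Since base change preserves colimits, $N_S$ is the quotient of $F_S$ by the congruence generated by the relations. Explicitly, $w,w'\in F_S$ have the same image in $N_S$ if and only if
\begin{equation}\label{eq:chain}
w=c_1+t_1u_1,\qquad c_l+t_lv_l=c_{l+1}+t_{l+1}u_{l+1}\quad(1\leq l<m),\qquad c_m+t_mv_m=w'
\end{equation}
for finitely many relations $(u_l,v_l)$, scalars $t_l\in S$ and vectors $c_l\in F_S$.

\begin{lemma}[Transfer of equations]\label{lem:transfer}
Let $R\to S$ be equationally pure.
\begin{enumerate}
\item Let $y_0,\ldots,y_k,z_0,\ldots,z_k$ lie in an $R$-module $N$. If
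\[
1\otimes y_0+\sum_{j=1}^k s_j\otimes y_j=1\otimes z_0+\sum_{j=1}^k s_j\otimes z_j
\]
in $N_S$ for some $s_j\in S$, then $y_0+\sum r_jy_j=z_0+\sum r_jz_j$ for some $r_j\in R$.
\item The map $N\to N_S$ is injective for every $N$. An $R$-linear map $f$ is injective (respectively, surjective) whenever $f_S$ is.
\item For every $R$-algebra $R'$, the homomorphism $R'\to S\otimes_RR'$ is equationally pure.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), lift the $y_j$ and $z_j$ to a free module $F$ mapping onto $N$, and choose a chain \eqref{eq:chain} witnessing the equality. Only finitely many coordinates of $F$ occur in it. Regard the $s_j$, the $t_l$ and those coordinates of the $c_l$ as unknowns. Then \eqref{eq:chain} is a finite system with coefficients in $R$ that is solvable over $S$. Choose a solution over $R$ and apply $\pi$.

The case $k=0$ of (i) shows that $N\to N_S$ is injective. Hence $f$ is injective if $f_S$ is. If $f_S$ is surjective, each $z$ in the target of $f$ satisfies an equality $1\otimes z=\sum s_j\otimes f(y_j)$, and (i) puts $z$ in the image of $f$. This proves (ii).

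For (iii), take a system \eqref{eq:system} of $m$ equations over $R'$. Write a solution over $S\otimes_RR'$ as $\sum s_j\otimes w_j$, where the $w_j$ are vectors over $R'$. Part (i), applied in $(R')^m$ to the elements $b,Aw_j,b',A'w_j$, gives a solution $\sum r_jw_j$.
\end{proof}

By taking direct sums, part (i) applies equally to finitely many simultaneous equations in several modules.

\begin{lemma}[Passage to a local target]\label{lem:local}
Let $R$ be local and $R\to S$ equationally pure. Then $R\to S_\fq$ is equationally pure for some prime ideal $\fq$ of $S$.
\end{lemma}

\begin{proof}
Consider the systems over $R$ that have no solution over $R$; the equation $1=0$ is one. Given two of them, $\Sigma_1$ and $\Sigma_2$, let $\Sigma$ be the system
\[
A_ix_i+b_it_i=A_i'x_i+b_i't_i\quad(i=1,2),\qquad t_1+t_2=1
\]
in the unknowns $x_1,x_2,t_1,t_2$. For every $R$-algebra $T$,
\[
\fa_\Sigma(T)=\fa_{\Sigma_1}(T)+\fa_{\Sigma_2}(T).
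\]
Since $R$ is local, the case $T=R$ shows that $\Sigma$ has no solution over $R$ either. The case $T=S$ then shows that the ideals $\fa_\Sigma(S)$ of all such systems form a directed family. By purity none contains $1$. Their union therefore lies in a maximal ideal $\fq$, which is prime by the usual argument. If a system $\Sigma$ over $R$ is solvable over $S_\fq$, then $\fa_\Sigma(S)\not\subseteq\fq$, so $\Sigma$ is solvable over $R$.
\end{proof}

\section{Patching of partial sections}

Fix an $R$-module $M$ with generators $(x_i)_{i\in I}$. Let $F$ be free on $(e_i)_{i\in I}$ and define $\pi:F\to M$ by $\pi e_i=x_i$. For $J\subseteq I$, let $F_J$ be the span of the $e_j$ with $j\in J$, and put $M_J=\pi(F_J)$. A \emph{section over $J$} is a linear map $s:M_J\to F$ with $\pi s(x)=x$ for all $x\in M_J$.

The following criterion replaces the Mittag-Leffler condition. The sections in its hypothesis need not be compatible with one another.

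\begin{lemma}[Patching]\label{lem:patch}
Suppose there are finite sets $D(i)\subseteq I$, for $i\in I$, such that over every finite $A\subseteq I$ there is a section $t_A$ with
\begin{equation}\label{eq:bounded}
t_A(x_i)\in F_{D(i)}\qquad(i\in A).
\end{equation}
Then $M$ is projective.
\end{lemma}

\begin{proof}
Call $J\subseteq I$ \emph{closed} if $D(j)\subseteq J$ for all $j\in J$. Unions of closed sets are closed, and every index lies in a countable closed set. As in Kaplansky's argument \cite{Kaplansky}, we exhaust $I$ by adjoining one countable closed set at a time.

\emph{Countable step.} Let $C$ be countable and closed. We construct a section $t$ over $C$ such that
\begin{equation}\label{eq:respect}
t(x_i)\in F_J\qquad\text{whenever $J$ is closed and }i\in C\cap J.
\end{equation}
Write $C$ as an increasing union of finite sets $A_1\subseteq A_2\subseteq\cdots$ with $D(i)\subseteq A_{m+1}$ for all $i\in A_m$. Put $t_m=t_{A_m}$ and define an endomorphism $T_m$ of $F$ by
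\[
T_me_i=\begin{cases}t_m(x_i),&i\in A_m,\\ e_i,&i\notin A_m.\end{cases}
\]
Then $\pi T_m=\pi$, the map $T_m$ agrees with $t_m\pi$ on $F_{A_m}$, and $T_mF_J\subseteq F_J$ for every closed $J$. Hence
\[
\sigma_m=T_1T_2\cdots T_{m-1}t_m
\]
is a section over $A_m$, and $\sigma_m(x_i)\in F_J$ for closed $J$ and $i\in A_m\cap J$.

Let $m\geq2$ and $i\in A_{m-1}$. By \eqref{eq:bounded}, $t_{m+1}(x_i)$ lies in $F_{A_m}$. Therefore
\[
T_mt_{m+1}(x_i)=t_m\pi t_{m+1}(x_i)=t_m(x_i).
\]
Thus $\sigma_{m+1}=\sigma_m$ on $M_{A_{m-1}}$. The sequence $\sigma_m(x)$ is consequently eventually constant for each $x\in M_C$. Its eventual value is the required $t(x)$.

\emph{Extension step.} Let $s$ be a section over a closed set $J$, and let $C$ and $t$ be as above. We extend $s$ to $J\cup C$. Define an endomorphism $T$ of $F$ by $Te_j=s(x_j)$ for $j\in J$ and $Te_i=e_i$ for $i\notin J$. Then $\pi T=\pi$, and $T=s\pi$ on $F_J$. For $i\in C\cap J$, condition \eqref{eq:respect} gives
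\[
Tt(x_i)=s\pi t(x_i)=s(x_i).
\]
We may therefore define a linear map $g:F_{J\cup C}\to F$ on basis vectors so that
\begin{equation}\label{eq:g}
g=s\pi\ \text{ on }F_J,\qquad g=Tt\pi\ \text{ on }F_C.
\end{equation}
It satisfies $\pi g=\pi$.

It remains to see that $g$ factors through $M_{J\cup C}$. Let $A\subseteq J\cup C$ be finite and $i\in A$. Since $J$ and $C$ are closed, the vectors $e_i$ and $t_A(x_i)$ both lie in $F_J$ or both lie in $F_C$. They have the same image under $\pi$, so by \eqref{eq:g} they have the same image under $g$. Consequently
\[
g=gt_A\pi\quad\text{on }F_A.
\]
Any two vectors $u,v\in F_{J\cup C}$ lie in some such $F_A$, so $\pi u=\pi v$ implies $gu=gv$. Thus $g$ induces a section over $J\cup C$ extending $s$.

Finally, order the sections over closed sets by extension. There is one over the empty set, and the union of a chain is again one. Zorn's lemma gives a maximal one, which by the extension step is a section over $I$. Hence $M$ is a retract of $F$.
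\end{proof}

\begin{lemma}[Bounded sections]\label{lem:bounded}
If $R\to S$ is equationally pure and $M_S$ is projective, then the hypothesis of Lemma \ref{lem:patch} holds.
\end{lemma}

\begin{proof}
Choose an $S$-linear section $\sigma$ of the surjection $\pi_S:F_S\to M_S$, and write
\[
\sigma\pi_S(e_i)=\sum_{j\in D(i)}s_{ji}e_j
\]
with $D(i)$ finite. Fix a finite set $A\subseteq I$.

We first show that the relations supported on $A$ follow from finitely many relations. For each $i\in A$, the vectors $e_i$ and $\sigma\pi_S(e_i)$ have the same image in $M_S$, so they are joined by a chain \eqref{eq:chain}. Let $\Omega$ be the finite set of relations used in these chains, and let $p:F\to N$ be the quotient by the congruence that $\Omega$ generates. The same chains show that $p_S(e_i)=p_S\sigma\pi_S(e_i)$ for $i\in A$. Thus
\[
1\otimes p(u)=p_S\sigma(1\otimes\pi u)\qquad(u\in F_A).
\]
Since $N\to N_S$ is injective, we obtain
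\begin{equation}\label{eq:finite}
\pi u=\pi v\quad\Longrightarrow\quad pu=pv\qquad(u,v\in F_A).
\end{equation}

Choose a finite set $B\supseteq A$ with $\Omega\subseteq F_B\times F_B$. We seek $r_{ji}\in R$, for $i\in B$ and $j\in D(i)$, such that the map $T:F_B\to F$ given by $Te_i=\sum_{j\in D(i)}r_{ji}e_j$ satisfies
\[
\pi Te_i=x_i\quad(i\in B),\qquad Tu=Tv\quad((u,v)\in\Omega).
\]
These are finitely many linear equations for the $r_{ji}$ in the modules $M$ and $F$. After base change they are solved by the $s_{ji}$. By Lemma \ref{lem:transfer}(i), they have a solution in $R$. Extend $T$ to $F$ by zero on the other basis vectors. Then $T$ factors through $p$. By \eqref{eq:finite}, its restriction to $F_A$ factors through $M_A$, and the induced map is the required $t_A$.
\end{proof}

\begin{remark}[What happens over the Boolean semiring]\label{rem:boolean}
The free $\B$-module on $I$ consists of the finite subsets of $I$ under union. Fix $i_0\in I$. The empty set and the finite sets containing $i_0$ form a retract $P$. Any two nonzero elements of $P$ have the common nonzero lower bound $\{i_0\}$, so $P$ is indecomposable. For uncountable $I$, it is therefore not a direct sum of countably generated modules.

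Over a ring, the Mittag-Leffler criterion shows that the union of a sequence of split injections between finite free modules is projective. The union of the diagonal embeddings $\B\to\B^2\to\B^4\to\cdots$ is not. It has infinitely many elements below its largest one, so it does not even embed in a free module.
\end{remark}

\section{Additive inverses and selection of bases}

Let $V=V(R)$ be the set of elements of $R$ that have an additive inverse. It is an ideal and an additive group, and every summand of a vanishing sum lies in it. The semiring $R$ is a ring when $V=R$, and is \emph{zero-sum free} when $V=0$. If $R$ is local and not a ring, then $V$ contains no unit. In that case the equality $u=(u+v)+(-v)$ shows that
\begin{equation}\label{eq:units}
u+v\text{ is a unit whenever $u$ is a unit and }v\in V.
\end{equation}

The next lemma reads off additive inverses from the vanishing entries of an identity matrix. This device is familiar from the study of invertible matrices \cite{ReutenauerStraubing}, and in the zero-sum free case from the uniqueness of bases \cite{JMT}.

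\begin{lemma}[Basis selection]\label{lem:basis}
Let $S$ be a local semiring, let $G$ be a free $S$-module with basis $(b_k)_{k\in K}$, and let $X$ generate $G$.
\begin{enumerate}
\item If $S$ is not a ring, then for each $k\in K$ there is $x_k\in X$ whose $k$th coordinate is a unit and whose other coordinates lie in $V(S)$.
\item If $K$ is finite, then $X$ contains a basis with $|K|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_l$ denote the $l$th coordinate, and write $b_k=\sum_js_jy_j$ with $y_j\in X$. Then
\[
\sum_js_j\beta_k(y_j)=1,\qquad\sum_js_j\beta_l(y_j)=0\quad(l\neq k).
\]
Since $S$ is local, there is a $j$ for which $s_j$ and $\beta_k(y_j)$ are both units. For $l\neq k$ we have $s_j\beta_l(y_j)\in V(S)$, and hence $\beta_l(y_j)\in V(S)$. Taking $x_k=y_j$ proves (i).

If $S$ is a ring, choose elements of $X$ that form a basis over the residue field. Their determinant is a unit, which gives (ii). Otherwise consider the matrix whose columns are the $x_k$ from (i). It has units on the diagonal and elements of $V(S)$ elsewhere. For $v\in V(S)$, adding $v$ times one row to another is an invertible operation, undone by using $-v$. By \eqref{eq:units}, it preserves the form of the matrix. Such operations clear the off-diagonal entries one column at a time and leave a diagonal matrix of units. Hence the original matrix is invertible.
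\end{proof}

The rest of this section is not needed for parts (i) and (ii) of Theorem \ref{thm:main}. For an $R$-module $N$, write $y\equiv y'$ if $y'=y+w$ for some $w\in VN$. The submodule $VN$ is a group, so this is a congruence. Denote the quotient by $\overline N$. Then $\overline R$ is a zero-sum free semiring and $\overline N=\overline R\otimes_RN$. For an $R$-algebra $S$, the symbol $\overline S$ will always mean the quotient by $V(S)$. We note that
\begin{equation}\label{eq:barpure}
R\to S\text{ equationally pure}\quad\Longrightarrow\quad\overline R\to\overline S\text{ equationally pure}.
\end{equation}
Indeed, a system \eqref{eq:system} is solvable over $\overline S$ exactly when the system $Ax+b+v=A'x+b'$, $v+v'=0$ in the unknown vectors $x,v,v'$ is solvable over $S$, and likewise for $R$.

We use two theorems about rings. Kaplansky proved that every projective module over a local ring is free \cite{Kaplansky}. P\v r\'\i hoda, extending a result of Beck \cite{Beck}, proved that if $P,Q$ are projective modules over a ring with Jacobson radical $J$, then every isomorphism $P/JP\to Q/JQ$ is induced by an isomorphism $P\to Q$ \cite[Theorem 2.3]{Prihoda}.

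\begin{lemma}[Lifting freeness]\label{lem:lift}
Let $R$ be local and let $P$ be a projective $R$-module. If $\overline P$ is free over $\overline R$, then $P$ is free.
\end{lemma}

\begin{proof}
By Kaplansky's theorem we may assume that $R$ is not a ring. All matrices below have finitely many nonzero entries in each column.

\emph{An idempotent for $P$.} Let $G=R^{(K)}$ be free with $\overline G\cong\overline P$. By projectivity, this isomorphism and its inverse lift to maps $\phi:G\to P$ and $\psi:P\to G$. The linear map
\[
P\oplus VP\longrightarrow\{(y,y')\in P\times P:y\equiv y'\},\qquad(y,w)\longmapsto(y,y+w),
\]
is surjective. Lifting $(\phi\psi,1_P)$ through it gives $\nu:P\to VP$ with $\phi\psi+\nu=1_P$. Choose a free module $H$ and maps $\iota:P\to H$, $\rho:H\to P$ with $\rho\iota=1_P$. Then
\[
1_P=\phi\psi+\nu(\phi\psi+\nu)=(\phi+\nu\phi)\psi+(\nu\rho)(\iota\nu).
\]
Hence $P$ is isomorphic to the image of the idempotent
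\[
E=\begin{pmatrix}\psi\\ \iota\nu\end{pmatrix}\begin{pmatrix}\phi+\nu\phi&\ \nu\rho\end{pmatrix}
\]
on $G\oplus H$. Over $\overline R$, this idempotent becomes the coordinate projection $E_0$ onto $G$. Thus $E=E_0+Y$ for a matrix $Y$ over $V$.

\emph{Passage to a ring.} Let $\Lambda=\Z\oplus V$ be the ring obtained by adjoining an identity to the nonunital ring $V$. It has the subsemiring $\Lambda_+=\N\oplus V$, and there is a homomorphism
\[
\kappa:\Lambda_+\to R,\qquad\kappa(m,v)=m\cdot1+v.
\]
For $v\in V$, the element $w=(1+v)^{-1}(-v)$ of $V$ is defined by \eqref{eq:units} and satisfies $v+w+vw=0$. So $(1,v)$ is a unit of $\Lambda$. Since $\Lambda/V=\Z$ has zero Jacobson radical, the Jacobson radical of $\Lambda$ is $V$.

Let $X$ be the matrix $E_0+Y$ formed over $\Lambda_+$, so that $\kappa(X)=E$. Because $\kappa$ need not be injective, we know only that $X^2=X+Z$ for a matrix $Z$ over $V$. Applying $\kappa$ gives $E=E+Z$. Now if $a+z=a$ with $a\in R$ and $z\in V$, then
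\begin{equation}\label{eq:absorb}
a+(-z)=a,\qquad zV=0.
\end{equation}
For the second equality, multiply $a+z=a$ by $v\in V$ and add $-(av)$. It follows that $Z^2=0$ and $ZY=0$. Over $\Lambda$, put
\[
X'=X+Z(1-2X)=X+Z(1-2E_0).
\]
The matrix $Z=X^2-X$ commutes with $X$, and $X^2Z=XZ$. Therefore
\[
(X')^2=X+Z+2XZ(1-2X)=X+Z-2XZ=X'.
\]
Each entry of $Z(1-2E_0)$ is, up to sign, the corresponding entry of $Z$. So $X'$ has entries in $\Lambda_+$, and $\kappa(X')=E$ by \eqref{eq:absorb}.

\emph{Return to $R$.} The image $Q$ of $X'$ is a projective $\Lambda$-module, and $Q/VQ$ is the image $\Z^{(K)}$ of $E_0$. By P\v r\'\i hoda's theorem, the identity of $\Z^{(K)}$ lifts to an isomorphism $\Lambda^{(K)}\to Q$. We thus obtain matrices $U,U'$ over $\Lambda$ with
\[
U'U=1,\qquad UU'=X',
\]
which reduce modulo $V$ to the coordinate inclusion and the coordinate projection. These reductions have entries $0$ and $1$, so $U$ and $U'$ have entries in $\Lambda_+$. Applying $\kappa$ shows that the image of $E$ is isomorphic to $R^{(K)}$.
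\end{proof}

\section{Proof of the main theorem and consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:covers} we may assume that $R\to S$ is equationally pure. Each property is preserved by base change, so only its descent needs proof. Part (i) is the combination of Lemmas \ref{lem:patch} and \ref{lem:bounded}.

For (ii), let $g_1,\ldots,g_m$ generate the unit ideal of $S$, with $M_S[1/g_i]$ free of finite rank $n_i$. Put $S^*=\prod_iS[1/g_i]$. Then $R\to S^*$ is equationally pure, and $M_{S^*}$ is a retract of a finite free $S^*$-module. By (i), $M$ is projective. Finitely many elements of $M$ generate $M_{S^*}$, and by Lemma \ref{lem:transfer}(ii) they generate $M$. Thus $M$ is a retract of a finite free module.

Let $\fp$ be a maximal ideal of $R$. By Lemmas \ref{lem:transfer}(iii) and \ref{lem:local}, there is a localization $S'$ of $S\otimes_RR_\fp$ such that $S'$ is local and $R_\fp\to S'$ is equationally pure. Some $g_i$ is a unit in $S'$, so $M_{S'}$ is free of rank $n=n_i$. It is generated by the image of $M$. Lemma \ref{lem:basis}(ii) therefore gives a linear map
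\[
\phi:R^n\longrightarrow M
\]
that becomes an isomorphism over $S'$. By Lemma \ref{lem:transfer}(ii), it is already an isomorphism over $R_\fp$.

Since $M$ is a retract of a finite free module, $\phi_\fp^{-1}$ comes from a map $\psi:M[1/f]\to R[1/f]^n$ for some $f\notin\fp$. The equalities $\psi\phi=1$ and $\phi\psi=1$ can be tested on finitely many generators. They therefore hold after $f$ is multiplied by a further element outside $\fp$. The elements $f$ obtained as $\fp$ varies lie in no common maximal ideal, so finitely many of them generate the unit ideal. This proves (ii), including the assertion about the rank.

For (iii), Lemma \ref{lem:local} allows us to assume that $S$ is local. By (i), $M$ is projective, and if $R$ is a ring then Kaplansky's theorem applies. Otherwise $S$ is not a ring either, since the equation $1+x=0$ has no solution over $R$. Let $(b_k)_{k\in K}$ be a basis of $M_S$. Lemma \ref{lem:basis}(i) gives elements $x_k\in M$ that become unit multiples of the $b_k$ over $\overline S$. The resulting map $R^{(K)}\to M$ is thus an isomorphism over $\overline S$. By \eqref{eq:barpure} and Lemma \ref{lem:transfer}(ii), it is an isomorphism over $\overline R$. Lemma \ref{lem:lift} now shows that $M$ is free.
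\end{proof}

\subsection{Hilbert's Theorem 90}

Part (ii) has the following matrix form. For a matrix $g$ over $S\otimes_RS$, let $g_{ij}$ denote its image over $S\otimes_RS\otimes_RS$, placed in factors $i$ and $j$.

\begin{corollary}[Hilbert 90]
Let $R$ be local and $R\to S$ faithfully flat. If $g\in\GL_n(S\otimes_RS)$ satisfies $g_{13}=g_{12}g_{23}$, then
\[
g=(h\otimes1)(1\otimes h)^{-1}\qquad\text{for some }h\in\GL_n(S).
\]
\end{corollary}

\begin{proof}
Faithfully flat descent states that base change is an equivalence from $R$-modules to $S$-modules with descent data \cite[Section 4]{BorgerJun}. For the datum $g$, it says that
\[
M=\{x\in S^n:x\otimes1=g(1\otimes x)\}
\]
satisfies $M_S\cong S^n$ through the natural map. By Theorem \ref{thm:main}(ii) and locality of $R$, the module $M$ has a basis of $n$ elements. Take these as the columns of $h$.
\end{proof}

Algebras that become products of copies of the base after a faithfully flat extension play the role of finite \'etale covers; their theory over semirings is developed in \cite{Culling}. Over a field, every finite separable extension is such an algebra. In the absence of additive inverses there are no nontrivial local examples.

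\begin{corollary}[Splitting of covers]
Let $R$ be zero-sum free, let $R\to S$ be equationally pure, and let $B$ be an $R$-algebra with $B_S\cong S^n$ as $S$-algebras. Then there are $f_1,\ldots,f_m$ generating the unit ideal such that $B[1/f_i]\cong R[1/f_i]^n$ as algebras.
\end{corollary}

\begin{proof}
By \eqref{eq:barpure} we may replace $S$ by $\overline S$. Fix a maximal ideal $\fp$ and choose $S'$ as in the proof of Theorem \ref{thm:main}(ii). It is a localization of $S$, so $V(S')=0$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard idempotents of $B_{S'}$. Lemma \ref{lem:basis}(i) gives $x_k\in B$ with $1\otimes x_k=u_k\varepsilon_k$ for units $u_k$ of $S'$. By Lemma \ref{lem:transfer}(ii), the $x_k$ form a basis of $B_\fp$.

Write $1=\sum r_kx_k$ with $r_k\in R_\fp$. Then $r_ku_k=1$, so $r_kx_k$ maps to $\varepsilon_k$. By Lemma \ref{lem:transfer}(ii) again, the $r_kx_k$ are a basis of $B_\fp$ consisting of orthogonal idempotents with sum $1$. As in the proof of Theorem \ref{thm:main}(ii), this basis and its finitely many defining equations extend to $B[1/f]$ for some $f\notin\fp$, and finitely many such $f$ generate the unit ideal.
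\end{proof}

\subsection{Transpose symmetry}

We return to the theorem of Gu, Qi and Cheng. Write $P^\vee=\operatorname{Hom}_R(P,R)$.

\begin{corollary}
Let $R\to S$ be equationally pure, and let $P,Q$ be $R$-modules with $P_S\cong Q_S\cong S^n$, where $n\geq1$. A linear map $f:P\to Q$ is injective if and only if $f^\vee:Q^\vee\to P^\vee$ is injective.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, there is a finite Zariski cover on which both $P$ and $Q$ are free of rank $n$. Both are retracts of finite free modules, so their duals commute with localization. Localization preserves injections, and by Lemmas \ref{lem:covers} and \ref{lem:transfer}(ii) injectivity can be checked on the cover. There $f$ and $f^\vee$ are a square matrix and its transpose. By \cite[Theorem 1]{GuQiCheng}, one is injective exactly when the other is.
\end{proof}

\begin{remark}[Projective modules]\label{rem:tropical}
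The conclusion fails for endomorphisms of finitely generated projective modules. Over the semifield $\mathbb T=(\R\cup\{-\infty\},\max,+)$, the module $P=\{(a,b):a\leq b\}$ is a retract of $\mathbb T^2$ through $(a,b)\mapsto(a,\max(a,b))$. In ordinary arithmetic notation, put $f(a,b)=(a-1,b)$. This is an injective endomorphism of $P$. The linear forms $b$ and $\max(a+1,b)$ differ at $(0,0)$ but agree on $f(P)$. Hence $f^\vee$ is not injective.
\end{remark}

\subsection{Injectivity and flatness}

Over a ring, a module is flat as soon as tensoring with it preserves injections. Over a semiring, modules with the latter property are called mono-flat, and their relation to flat modules was studied by Katsov \cite{Katsov}. We show that the two notions differ over the three basic semirings of \cite{BorgerJun}.

\begin{theorem}\label{thm:monoflat}
Let $(R,K)$ be one of $(\N,\Q)$, $(\Q_+,\Q)$ and $(\R_+,\R)$, and let
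\[
C=\{0\}\cup\{(a,b,c)\in K^3:|a|<c,\ |b|<c\}.
\]
Then $C\otimes_R-$ preserves injections, but $C$ is not a flat $R$-module.
\end{theorem}

\begin{proof}
In any module, write $y\preceq z$ if $y+w=z$ for some $w$.

\emph{Failure of flatness.} The solutions of $r_1+r_2=r_3+r_4$ in $R^4$ are generated by the vectors $e_i+e_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. If $C\otimes_R-$ preserved this equalizer, an equality $x_1+x_2=x_3+x_4$ in $C$ would give $x_1=z+z'$ with $z\preceq x_3$ and $z'\preceq x_4$. Take
\[
x_1=(2,2,3),\quad x_2=(-2,-2,3),\quad x_3=(2,-2,3),\quad x_4=(-2,2,3).
\]
The four forms $c\pm a$ and $c\pm b$ are nonnegative on $C$. From $z\preceq x_1,x_3$ we see that both $c-b$ and $c+b$ are at most $1$ at $z$. So the last coordinate of $z$ is at most $1$. The forms $c\pm a$ give the same bound for $z'$. This contradicts $z+z'=x_1$.

\emph{Preservation of injections.} The localization $\N\to\Q_+$ preserves injections, and $C$ is a $\Q_+$-module. The first case therefore follows from the second, and we assume $R=K_+$. Group completion $L\mapsto L^\gp$ is then base change to $K$.

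Let $N\subseteq N'$ be $R$-modules. Suppose that
\[
\xi=\sum_ix_i\otimes y_i,\qquad\eta=\sum_jx_j'\otimes y_j'
\]
are elements of $C\otimes N$, with all $x_i,x_j'$ nonzero, that become equal in $C\otimes N'$. Let $\lambda:C\to R$ be the last coordinate. Applying $\lambda$ gives
\begin{equation}\label{eq:y}
\sum_i\lambda(x_i)y_i=\sum_j\lambda(x_j')y_j'.
\end{equation}
Call this element $y$. Let $L$ be the submodule of all $z\in N$ with $z\preceq my$ in $N$ for some $m\in\N$, and define $L'\subseteq N'$ in the same way. All the $y_i$ and $y_j'$ lie in $L$. We may therefore read the two sums $\xi,\eta$ in $C\otimes L$, and it suffices to prove that they are equal there.

Let $W=K^3\otimes_K(L')^\gp$. Make $W\cup\{\infty\}$ an $R$-module in which $\infty$ absorbs addition and is fixed by positive scalars. Define a map $C\times N'\to W\cup\{\infty\}$ by
\[
(x,z)\longmapsto\begin{cases}x\otimes z,&z\in L',\\ 0,&z\notin L',\ x=0,\\ \infty,&z\notin L',\ x\neq0.\end{cases}
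\]
It is bilinear, because a sum in $C$ vanishes only if each term does, a sum lies in $L'$ only if each term does, and positive scalars are invertible. Hence $\xi$ and $\eta$ have the same image in $W$.

The map $L^\gp\to(L')^\gp$ is injective. Indeed, if $z,z'\in L$ and $z+w=z'+w$ with $w\in L'$, then $z+my=z'+my$ for some $m$. So $\xi$ and $\eta$ have the same image in $K^3\otimes_KL^\gp=(C\otimes L)^\gp$. This means that
\begin{equation}\label{eq:zeta}
\xi+\zeta=\eta+\zeta\qquad\text{for some }\zeta\in C\otimes L.
\end{equation}

Put $e=(0,0,1)$. The inequalities defining $C$ are strict, so each nonzero $x\in C$ satisfies $x\preceq me$ and $e\preceq mx$ for large $m$. By the first relation and the definition of $L$, the element $\zeta$ lies below a multiple of $e\otimes y$. By the second relation and \eqref{eq:y}, the element $e\otimes y$ lies below a multiple of $\xi$ and below a multiple of $\eta$. Thus \eqref{eq:zeta} gives, for some $m\geq1$,
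\[
\xi+m\xi=\eta+m\xi,\qquad\xi+m\eta=\eta+m\eta.
\]
Using each equality $m$ times, we obtain
\[
2m\xi=m\xi+m\eta=2m\eta.
\]
Since $2m$ is a unit of $R$, it follows that $\xi=\eta$.
\end{proof}

\end{document}
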